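# Higher thresholds and existence at every subthreshold frequency for a gauged nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pomponio and Ruiz proved that, for $1<p<3$, the radial Chern–Simons–Schrödinger functional is bounded below exactly when the frequency $\omega$ is at least an explicit number $\omega_0$. They found positive solutions for almost every $\omega<\omega_0$. We show that $\omega_0$ is the first term of an explicit sequence $\Lambda_n\searrow0$ such that the $n$-th Lusternik–Schnirelmann level is finite exactly when $\omega\ge\Lambda_n$. We also prove that the infimum is attained at $\omega_0$, that a positive solution exists for every $\omega\in(0,\omega_0]$, and that compactness of solutions fails only on a discrete set of frequencies.

## 1. Introduction

Let $1<p<3$, $q=p+1$ and $\omega>0$. In the real space $X=H^1_r(\mathbb R^2)$ we study

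$$-\Delta u+\Big(\omega+\frac{h_u^2(r)}{r^2}+\int_r^\infty\frac{h_u(s)}{s}u^2(s)\,ds\Big)u=|u|^{p-1}u,\qquad h_u(r)=\frac12\int_0^r u^2(s)\,s\,ds.\tag{1}$$

Let $T,M,N,P,Q$ denote the integrals over $(0,\infty)$, with respect to $r\,dr$, of
$$u'^2,\qquad u^2,\qquad h_u^2u^2/r^2,\qquad |u|^q,\qquad u^4,$$
respectively. The solutions of (1) are the critical points of
$$I_\omega=\tfrac12(T+N+\omega M)-\tfrac1qP,$$
which is the functional of [PR] divided by $2\pi$. Put
$$\beta=\frac{p-1}2,\qquad \alpha=\frac{p-1}{3-p},\qquad\theta=\frac{p-1}{p+3},\qquad m=(1+\beta)^{1/\beta}\int_{\mathbb R}\operatorname{sech}^{2/\beta}(\beta s)\,ds,$$
$$K=(12\theta/m^2)^{\alpha/2},\qquad \omega_0=(1-3\theta)K .$$
This $\omega_0$ is the constant of [PR].

### Previous results

Byeon, Huh and Seok [BHS] found solutions of prescribed mass, with no control on $\omega$. Pomponio and Ruiz [PR] proved the following.

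* $I_\omega$ is unbounded below for $\omega<\omega_0$ and coercive for $\omega>\omega_0$. At $\omega_0$ it is not coercive, and $-\infty<\inf I_{\omega_0}<0$.
* There are two positive solutions for $\omega$ in an interval $(\omega_0,\tilde\omega)$, and no nontrivial solution for large $\omega$. There is a positive solution for *almost every* $\omega\in(0,\omega_0)$.

Jiang, Pomponio and Ruiz [JPR] proved the same statements in the presence of a vortex. Cunha, d'Avenia, Pomponio and Siciliano [CDPS] obtained $n$ solutions, possibly sign-changing, when $\omega$ is below an unspecified small number depending on $n$. To my knowledge these are the best results for (1) at prescribed frequency with $1<p<3$. See [Pe] for a recent account of the literature.

### New results

Define
$$f(z)=\Big(\frac{(1-z)^2}{1+z+z^2}\Big)^{\alpha/2},\qquad F(x,y)=(y-x)f(x/y)\quad(0\le x\le y),\qquad F(0,0)=0,$$
$$\Lambda_n=\omega_0\min\Big\{\sum_{i=1}^nF(\eta_{i-1},\eta_i):\ 0=\eta_0\le\eta_1\le\dots\le\eta_n=1\Big\}.$$
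We shall see that
$$\omega_0=\Lambda_1>\Lambda_2>\cdots,\qquad n^{-\alpha}\le\Lambda_n/\omega_0\le(1+\alpha)^{1+\alpha}n^{-\alpha}.\tag{2}$$
With $\operatorname{gen}$ denoting the Krasnoselskii genus, let
$$b_n(\omega)=\inf\Big\{\max_{\mathcal A}I_\omega:\ \mathcal A\subset X\setminus\{0\}\text{ compact and symmetric},\ \operatorname{gen}\mathcal A\ge n\Big\}.$$
Since $b_1=\inf I_\omega$, the threshold theorem of [PR] is the case $n=1$ of the first result.

**Theorem A.** For every $n\ge1$ we have $b_n(\omega)=-\infty$ if $0<\omega<\Lambda_n$, and $-\infty<b_n(\Lambda_n)<0$. In particular, $b_n(\omega)$ is finite if and only if $\omega\ge\Lambda_n$.

**Theorem B.**

1. For every $\omega\in(0,\omega_0]$, equation (1) has a positive solution with positive energy.
2. The infimum of $I_{\omega_0}$ is attained. For some $\varepsilon>0$ and every $\omega\in(\omega_0-\varepsilon,\omega_0]$ there is a second positive solution, which is a local minimizer with negative energy.

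Let $\Sigma$ be the set of $\omega>0$ for which there are solutions $u_j$ with frequencies $\omega_j\to\omega$ and $\|u_j\|\to\infty$.

**Theorem C.**

1. $\{\Lambda_n:n\ge1\}\subset\Sigma\subset(0,\omega_0]$, and $\Sigma\cap[\varepsilon,\infty)$ is finite for each $\varepsilon>0$.
2. For $\omega\in(0,\Lambda_n)\setminus\Sigma$, equation (1) has at least $n$ pairs $\pm u$ of nontrivial solutions. For some $\varepsilon_n>0$ and every $\omega\in(\Lambda_n,\Lambda_n+\varepsilon_n)$ it has at least $n+1$ pairs.

The link between distant rings and one-dimensional solitons comes from [PR]. Section 5 uses a two-parameter form of Pohozaev's fibering method. Section 8 uses Lucia's deformation idea [L], Benci's pseudo-index [B], and a nonlinear Rayleigh quotient in the sense of Il'yasov.

## 2. Preliminaries

We use these facts from [BHS] (see also [PR, §2] and [CDPS, §3.1]). The functional $I_\omega$ is $C^1$, and its critical points are classical solutions. If $u_j\rightharpoonup u$, then $N(u_j)\to N(u)$ and $N'(u_j)\rightharpoonup N'(u)$. Moreover,
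$$Q\le4\sqrt{TN}.\tag{3}$$
Since $X\subset L^q$ compactly, a bounded sequence with $I_{\omega_j}'(u_j)\to0$ and $\omega_j\to\omega>0$ has a convergent subsequence. Since $N$ is a continuous homogeneous polynomial of degree six, $\nabla I_\omega$ is locally Lipschitz. For the standard properties of the genus see [R].

For $x\ge0$ put
$$N_x(v)=\int_0^\infty\frac{(x+h_v)^2}{r^2}v^2\,r\,dr,\qquad E_x=\tfrac12(T+N_x)-\tfrac1qP,\qquad W=T+M+P.$$
Thus $I_\omega=E_0+\omega M/2$. Hölder's inequality gives $P\le M^{1-\beta}Q^\beta$. With (3) and Young's inequality, this yields
$$W+N_x\le4E_x+CM,\tag{4}$$
where $C$ depends only on $p$.

**Solitons.** Let $\tau=2\beta/(2-\beta)\in(0,2)$. The nonzero decaying solutions of $U''=kU-|U|^{p-1}U$ are the translates of $\pm w_k$, where $w_k>0$ and
$$w_k^2(s)=\big((1+\beta)k\big)^{1/\beta}\operatorname{sech}^{2/\beta}(\beta\sqrt k\,s).$$
They satisfy (see [PR, §3])
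$$\int w_k^2=mk^{1/\tau},\qquad\int w_k'^2=\theta k\int w_k^2,\qquad\frac2q\int w_k^q=(1-\theta)k\int w_k^2.$$
It is classical [C, Ch. 8] that $w_k$ minimizes $\frac12\int U'^2-\frac1q\int|U|^q$ among functions with the same $L^2$ norm. Hence
$$\frac12\int_{\mathbb R} U'^2-\frac1q\int_{\mathbb R}|U|^q\ge-\gamma\Big(\frac12\int_{\mathbb R} U^2\Big)^{1+\tau},\qquad\gamma=(1-2\theta)(2/m)^\tau,\tag{5}$$
with equality for $U=w_k$.

Define
$$\mathcal E(x,y,t)=\tfrac13(y^3-x^3)\,t-\gamma(y-x)^{1+\tau}t^{\tau/2}.$$
The minimum of $\mathcal E(0,1,\cdot)$ is $-\omega_0$, attained at $t=3\theta K$. Rescaling $t$ and using $\tau/(2-\tau)=\alpha/2$, we get
$$\min_{t\ge0}\mathcal E(x,y,t)=-\omega_0F(x,y).\tag{6}$$

Since $f'<0$ on $[0,1)$, non-overlapping intervals $[x_l,y_l]\subset[x,y]$ satisfy
$$\sum_lF(x_l,y_l)\le F(x,y).\tag{7}$$

**Proof of (2).** Inequality (7) is strict for a proper splitting of an interval into two, so $\Lambda_{n+1}<\Lambda_n$. By (6) and Jensen's inequality,
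$$-\omega_0\sum_i F(\eta_{i-1},\eta_i)\le t/3-\gamma n^{-\tau}t^{\tau/2}\quad\text{for all }t\ge0.$$
Minimizing in $t$ gives the lower bound. For the upper bound, take $\eta_i=(i/n)^{1+\alpha}$ and use $F(x,y)\le(y-x)^{1+\alpha}y^{-\alpha}$. ∎

## 3. The lower bound in Theorem A

When evaluating $E_x(v)$, we say that $v$ *occupies* $[x,y]$, where $y=x+M(v)/2$. In proving lower bounds we may assume $N_x(v)<\infty$. We use three operations.

**Splitting.** If $v$ vanishes at radii $r_1<r_2<\cdots$, it splits into pieces $v_l$. These occupy consecutive intervals $[x_l,x_{l+1}]$, and $E_x(v)=\sum_l E_{x_l}(v_l)$.

**Cutting.** Let $J$ be a union of non-overlapping unit intervals, and let $W(v;J)$ be the part of $W(v)$ carried by $J$. Multiply $v$ by $\min\{1,2\operatorname{dist}(r,\text{midpoints})\}$. The product $\tilde v$ vanishes at the midpoints, and
$$N_x(\tilde v)\le N_x(v),\qquad T(\tilde v)\le T(v)+CW(v;J),\qquad E_x(\tilde v)\le E_x(v)+CW(v;J).$$

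**Straightening.** Let $v$ be supported in $[\rho/2,2\rho]$. Write $r^2=\rho^2+2\rho s$, $v(r)=U(s)$ and $A(s)=x/\rho+\frac12\int_{-\infty}^sU^2$. Then $M(v)=\rho\int U^2$ and
$$E_x(v)=\rho\int\Big[\frac12\Big(1+\frac{2s}\rho\Big)U'^2+\frac12\Big(1+\frac{2s}\rho\Big)^{-1}A^2U^2-\frac1q|U|^q\Big]ds.\tag{8}$$
If both weights are replaced by $1$, then by (5) the right side is at least $\mathcal E(x,y,\rho^{-2})$. So (6) gives
$$E_x(v)\ge-\omega_0F(x,y)-C\int\frac{|r-\rho|}\rho\Big(v'^2+\frac{(x+h_v)^2}{r^2}v^2\Big)r\,dr.\tag{9}$$

**Lemma 1.** For each $\varepsilon>0$ there are $c_\varepsilon,C_\varepsilon>0$ such that, for all $x\ge 0$ and all $v$ occupying $[x,y]$,
$$E_x(v)\ge-\omega_0F(x,y)-\varepsilon M(v)+c_\varepsilon W(v)-C_\varepsilon .$$

*Proof.* Let $0<\delta<1/4$ and $R_l=4\delta^{-2}(1+\delta)^l$ for $l\ge0$. Each $[R_l,R_{l+1}]$ contains a unit interval carrying at most the fraction $\delta$ of $W(v;[R_l,R_{l+1}])$. Cut on these unit intervals and split.

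The first piece is supported in $[0,R_1]$. By (3), its energy is at least $\frac14Q-\frac1qP\ge-CR_1^2$. Each other piece is supported in an interval $[\rho,(1+\delta)^2\rho]$, so (9) applies to it. Summing and using (7),
$$E_x(v)\ge-\omega_0F(x,y)-C_1\delta(W+N_x)(v)-C_\delta .$$
Combining this with (4) multiplied by $2C_1\delta$ gives
$$(1+8C_1\delta)E_x(v)\ge-\omega_0F(x,y)+C_1\delta W(v)-C\delta M(v)-C_\delta .$$
Divide by $1+8C_1\delta$ and take $\delta$ small. ∎

We now remove the term $\varepsilon M$.

**Proposition 2.** For each $z\in[0,1)$ there is a constant $C$ such that
$$E_x(v)\ge-\omega_0F(x,y)-C$$
whenever $v$ occupies $[x,y]$ with $x=zy$.

*Proof.* The constants $c,C>0$ may depend on $z$. By (4) we may assume that $y$ is large. We may also assume $E_x(v)\le-\omega_0F(x,y)$. Then $P\ge cy$, and (3), (4) give $W+N_x+Q\le Cy$.

*Step 1: locating a ring.* For every $r$ we have $N\ge\frac23h_v(r)^3/r^2$. Hence $h_v(\varepsilon y)\le C\varepsilon^{2/3}y$. By Hölder's inequality, for a small fixed $\varepsilon$ at most half of $P$ comes from $r\le\varepsilon y$. Since $M\le2y$, there is $\rho\ge cy$ with $|v(\rho)|\ge c$. Also $\int_{\rho-1}^{\rho+1}v'^2dr\le Cy/\rho\le C$. Therefore
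$$h_v(\rho+1)-h_v(\rho-1)\ge c_0y\qquad\text{for some }c_0>0.$$

*Step 2: cutting off the tails.* Put $\sigma_d=W(v;\{|r-\rho|>d\})$. Let $D=\lfloor\delta y\rfloor$, where $\delta$ is small enough that $D+1\le\rho/2$, and let $S=\sum_{l=0}^{D+1}\sigma_l$. Fix an integer $d\in[1,D]$ and cut on $\{d\le|r-\rho|\le d+1\}$.

We obtain pieces $v_-,v_0,v_+$ occupying $[x,x_1]$, $[x_1,x_2]$, $[x_2,x_3]$, with $x_3\le y$ and $x_2-x_1\ge c_0y$. Consequently
$$z+\frac{x_1-x}y\le\frac{x_1}{x_2}\le1-c_0,\qquad\frac{x_2}{x_3}\ge z+c_0 .$$
The function $f$ is strictly decreasing, and $f'\le-c$ on $[0,1-c_0]$. Thus
$$\begin{aligned}F(x,x_1)&\le(x_1-x)f(z),\\ F(x_1,x_2)&\le(x_2-x_1)f(z)-c(x_1-x),\\ F(x_2,x_3)&\le(x_3-x_2)(f(z)-c).\end{aligned}$$
The sum of these three terms is at most $F(x,y)-c\,(M(v_-)+M(v_+))$.

Apply Lemma 1 to $v_\pm$, with $\varepsilon$ so small that this gain absorbs the terms $\varepsilon M(v_\pm)$. Note that $W(v_-)+W(v_+)\ge\sigma_{d+1}$. Apply (9) to $v_0$. On its support $(x_1+h_{v_0})/r\le C$, so the error in (9) is at most $CS/y$. Altogether,
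$$E_x(v)+\omega_0F(x,y)\ge c\,\sigma_{d+1}-C(\sigma_d-\sigma_{d+1})-CS/y-C,$$
with constants independent of $d$ and $\delta$.

*Step 3: averaging.* Averaging over $d=1,\dots,D$ gives
$$E_x(v)+\omega_0F(x,y)\ge\Big(\frac cD-\frac Cy\Big)S-\frac{C\sigma_0}D-C.$$
Fix $\delta$ so small that the coefficient of $S$ is nonnegative. Since $\sigma_0\le Cy$, the result follows. ∎

**Proof that $b_n(\Lambda_n)>-\infty$.** Let $\eta$ be a minimizing partition for $\Lambda_n$. By (2) it is strictly increasing. For $u\ne0$ and $1\le i<n$, choose $r_i(u)$ with $h_u(r_i(u))=\eta_iM(u)/2$.

If this radius is not unique, then $u$ vanishes on the interval of possible choices. So $u(r_i(u))$ is well defined, and it is odd in $u$. It is also continuous in $u$. Indeed, if $u_j\to u$ in $X$, then $h_{u_j}\to h_u$ uniformly and $u_j\to u$ locally uniformly on $(0,\infty)$. The radii $r_i(u_j)$ stay in a compact subset of $(0,\infty)$, and their limit points are admissible choices of $r_i(u)$.

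Let $\operatorname{gen}\mathcal A\ge n$. The odd continuous map $u\mapsto(u(r_i(u)))_{i<n}\in\mathbb R^{n-1}$ must vanish at some $u\in\mathcal A$. With $R=M(u)/2$, this $u$ splits into pieces occupying $[\eta_{i-1}R,\eta_iR]$. By Proposition 2,
$$I_{\Lambda_n}(u)\ge\Lambda_nR-\omega_0R\sum_iF(\eta_{i-1},\eta_i)-C_n=-C_n,$$
where $C_n$ does not depend on $\mathcal A$. ∎

## 4. The upper bound in Theorem A

We use $n$ rings with arbitrary masses and signs. The individually optimal radii need not be in the right order, and the next lemma deals with this.

Let $\mathcal S$ be the simplex of partitions $\eta$, and write $\Delta_i=\eta_i-\eta_{i-1}$. Let $\mathcal T=\{t_1>\dots>t_n>0\}$. Put $\mathcal E(\eta,t)=\sum_i\mathcal E(\eta_{i-1},\eta_i,t_i)$, which is convex in $t$.

**Lemma 3.** There is a continuous map $t:\mathcal S\to\mathcal T$ with $\mathcal E(\eta,t(\eta))\le-\Lambda_n$, the inequality being strict whenever some $\Delta_i=0$.

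*Proof.* The function $\Psi_n(\eta)=\inf_{\mathcal T}\mathcal E(\eta,\cdot)$ is upper semicontinuous, so it attains its maximum. We prove $\Psi_n\le-\Lambda_n$ by induction, the case $n=1$ being (6). If some $\Delta_i=0$, deleting that interval gives $\Psi_n(\eta)\le-\Lambda_{n-1}<-\Lambda_n$.

Suppose that $\eta$ is a maximum point with all $\Delta_i>0$. Near $\eta$, strict convexity and coercivity give a unique minimizer $t\in\overline{\mathcal T}$, depending continuously on the partition. Its entries are positive, because $t^{\tau/2}$ has infinite slope at $0$. By the envelope theorem, for $i<n$,
$$0=\partial_{\eta_i}\mathcal E=\eta_i^2(t_i-t_{i+1})-\gamma(1+\tau)\big(\Delta_i^\tau t_i^{\tau/2}-\Delta_{i+1}^\tau t_{i+1}^{\tau/2}\big).$$

If there were a maximal block $t_i=\dots=t_j$ with $i<j$, this would give $\Delta_i=\dots=\Delta_j$, and hence $\partial_{t_i}\mathcal E<\partial_{t_j}\mathcal E$. But $t_i$ can be increased and $t_j$ can be decreased within $\overline{\mathcal T}$, so $\partial_{t_i}\mathcal E\ge0\ge\partial_{t_j}\mathcal E$. This is a contradiction. Thus $t\in\mathcal T$, and $t$ is the unconstrained minimizer. By (6),
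$$\Psi_n(\eta)=-\omega_0\sum_i F(\eta_{i-1},\eta_i)\le-\Lambda_n .$$

We now choose $t(\cdot)$ locally. Near a point where $\Psi_n<-\Lambda_n$, a constant $t\in\mathcal T$ gives strict inequality. Any other point is an interior maximum point. On a small neighbourhood of it, contained in the interior of $\mathcal S$, we use the unconstrained minimizer, which stays in $\mathcal T$. By convexity, a partition of unity glues these choices. ∎

**Proposition 4.** For all large $R$ there is an odd continuous map $\pi_R:S^{n-1}\to X$ on whose image $I_{\Lambda_n}<0$ and $M\ge R$.

*Proof.* Identify $S^{n-1}$ with $\{\xi\in\mathbb R^n:\sum|\xi_i|=1\}$. Given $\xi$, let $\eta$ be the partition with $\Delta_i=|\xi_i|$. Put $t=t(\eta)$ and $\rho_i=R/\sqrt{t_i}$. Let $U_i$ be the even soliton with $\int U_i^2=2\Delta_i\sqrt{t_i}$, with $U_i=0$ if $\Delta_i=0$. It depends continuously on $\xi$ in $H^1(\mathbb R)$. Take an even cutoff $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and set
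$$\pi_R(\xi)(r)=\sum_i\operatorname{sgn}(\xi_i)\,\zeta(s_i/\sqrt R)\,U_i(s_i),\qquad s_i=\frac{r^2-\rho_i^2}{2\rho_i}.$$
This map is odd and continuous. For large $R$ the supports of the summands are disjoint and ordered. By (8) and the equality case of (5), uniformly in $\xi$,
$$M(\pi_R(\xi))/R\to2,\qquad I_{\Lambda_n}(\pi_R(\xi))/R\to\Lambda_n+\mathcal E(\eta,t).$$
By Lemma 3 there is $\delta>0$ such that the last limit is at most $-\delta$ whenever $\min_i\Delta_i\le\delta$.

When $\min_i\Delta_i\ge\delta$, the $U_i$ decay exponentially, uniformly in $\xi$. Expanding (8) and using that $U_i$ is even,
$$I_{\Lambda_n}(\pi_R(\xi))=R\big(\Lambda_n+\mathcal E(\eta,t)\big)-\sum_i\int_{\mathbb R}sA_i^2U_i^2\,ds+O(1/R),$$
where $A_i=\eta_{i-1}\sqrt{t_i}+\frac12\int_{-\infty}^sU_i^2$. The first term is nonpositive. Each $A_i^2$ is strictly increasing, so each integral is positive, uniformly on this compact set of $\xi$. ∎

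The image of $\pi_R$ has genus at least $n$, so $b_n(\Lambda_n)<0$. If $\omega<\Lambda_n$, then $I_\omega\le-(\Lambda_n-\omega)R/2$ on the image, so $b_n(\omega)=-\infty$. **Theorem A is proved.**

## 5. A positive solution for every $\omega\le\omega_0$

For $s,t>0$ let $u_{s,t}(r)=\sqrt t\,u(r\sqrt{t/s})$. Then
$$2I_\omega(u_{s,t})=t(T+s^2N)+\omega sM-\tfrac2qt^\beta sP.\tag{10}$$
For $u\neq0$, two invariants of this scaling are
$$\nu(u)=M\sqrt{T/N},\qquad\Omega(u)=c_\beta\frac{(2P/q)^{1+\alpha}}{M\,(2\sqrt{TN})^\alpha},\qquad\text{where }c_\beta=(1-\beta)\beta^\alpha.$$
By (3) and Hölder's inequality, $\Omega$ is bounded above. Writing $s=x\sqrt{T/N}$ and $\varphi(x)=2x/(1+x^2)$, we find
$$\min_{t>0}2I_\omega(u_{s,t})=\nu(u)\,x\,\big[\omega-\Omega(u)\varphi(x)^\alpha\big].\tag{11}$$

**Lemma 5.** Let $\lambda=25/16$ and $G=e^{-r^2/2}$. Then $\nu(u)>12/5$ for all $u\ne0$, and
$$3.7<\nu(G)<15/4=\tfrac{12}5\lambda,\qquad\Omega(G)>\lambda^\alpha\omega_0 .$$

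*Proof.* Write $h=h_u$. Applying Cauchy–Schwarz to $\frac23h^{3/2}=\frac12\int_0^rh^{1/2}u^2s\,ds$ gives $h^3/r^2\le\frac9{32}\int_0^rhu^4s\,ds$. By Fubini's theorem and (3),
$$N=2\int\frac{h^2}{r^2}\,dh\le\frac9{16}\int_0^\infty h\log\frac{M}{2h}\;u^4\,r\,dr\le\frac9{32e}MQ\le\frac9{8e}M\sqrt{TN}.$$
Hence $\nu\ge8e/9>12/5$.

For $G$ we have $M=T=\frac12$, $P=1/q$ and $N=L/32$, where $L=\log\frac43$. Thus $\nu(G)=2/\sqrt L=3.728\ldots$ Moreover,
$$\Omega(G)=c_\beta(1+\beta)^{-2(1+\alpha)}(2/\sqrt L)^\alpha,\qquad\omega_0=c_\beta(1+\beta/2)^{-(1+\alpha)}\big(m\sqrt{\theta/3}\big)^{-\alpha}.$$
By log-convexity of the Gamma function,
$$m=(1+\beta)^{1/\beta}\sqrt\pi\,\frac{\Gamma(1/\beta+1)}{\Gamma(1/\beta+1/2)}\ge(1+\beta)^{1/\beta}\sqrt{\pi/\beta}.$$
Therefore
$$\Big(\frac{\Omega(G)}{\omega_0}\Big)^{1/\alpha}\ge\sqrt{\frac{2\pi}{3L}}\Big(\frac{1+\beta/2}{1+\beta}\Big)^{1/\beta}\Big(1+\frac\beta2\Big)^{-1/2}\ge\sqrt{\frac{2\pi}{3L}}\exp\Big(-\Big[\int_{1/2}^1\frac{dt}{1+t\beta}+\frac\beta4\Big]\Big).$$
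The bracket is convex in $\beta\in[0,1]$, with endpoint values $\frac12$ and $L+\frac14>\frac12$. So the right side is at least $\frac34e^{-1/4}\sqrt{2\pi/(3L)}>1.57>\lambda$. ∎

**Proof of Theorem B(1).** Fix $\omega\in(0,\omega_0]$ and define
$$g(\Omega)=\max_{0\le x\le1}x\big[\omega-\Omega\varphi(x)^\alpha\big],\qquad\mathcal F(u)=\nu(u)\,g(\Omega(u)).$$
The function $g$ is positive, continuous and nonincreasing.

*Step 1: the maximum is nondegenerate when $\Omega>\omega$.* Put $\chi=x\varphi^\alpha$ and $z=(1-x^2)/(1+x^2)$. Then
$$\chi'=\varphi^\alpha(1+\alpha z),\qquad x\chi''=\alpha\varphi^\alpha\big[(1+\alpha)z^2+z-1\big].$$
So on $[0,1]$ the function $\chi'$ first increases from $0$ and then decreases to $\chi'(1)=1$. For $\Omega>\omega$ the equation $\chi'=\omega/\Omega$ therefore has exactly one root in $(0,1)$, and $\chi''>0$ there. This root is the maximum point, and it depends smoothly on $\Omega$.

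*Step 2: minimizing sequences lie in $\{\Omega>\omega\}$.* Let $x$ be the maximum point for $\Omega=\lambda^\alpha\omega$. Since $g>0$, we have $\lambda x\le\lambda\varphi(x)<1$. Also $\varphi(\lambda x)\le\lambda\varphi(x)$. Testing $g(\omega)$ with $\lambda x$ gives $g(\omega)\ge\lambda g(\lambda^\alpha\omega)$. By Lemma 5,
$$\mathcal F(G)<\tfrac{12}5g(\omega)\le\mathcal F(u)\quad\text{whenever }\Omega(u)\le\omega.\tag{12}$$

*Step 3: $\mathcal F$ has a minimizer.* Take a minimizing sequence, rescaled so that $T=M=1$. Since $\Omega$ is bounded above, $g(\Omega)\ge c>0$. Hence $\nu$ is bounded along the sequence, that is, $N\ge c$. By (12), eventually $\Omega>\omega$, so $P\ge c$. A weak limit $u$ is therefore nonzero.

The functionals $N,P$ are weakly continuous and $T,M$ are weakly lower semicontinuous. So in the limit $\nu$ can only decrease and $\Omega$ can only increase. Thus $u$ minimizes $\mathcal F$, and $\Omega(u)>\omega$ by (12). Replacing $u$ by $|u|$, we may assume $u\ge0$.

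*Step 4: the equation.* For $v$ near $u$, Step 1 and (11) give $\mathcal F(v)=2I_\omega(v_{s(v),t(v)})$. Here $s(v),t(v)$ are $C^1$, and the derivatives of (10) in $s$ and $t$ vanish at $(s(v),t(v))$. After rescaling $u$, we may assume $s(u)=t(u)=1$. The chain rule applied to (10) gives $0=\mathcal F'(u)=2I_\omega'(u)$. Finally $I_\omega(u)=\mathcal F(u)/2>0$, and $u>0$ by the strong maximum principle. ∎

## 6. Unbounded sequences of solutions

For a nontrivial solution $u$ of (1), put
$$a=\frac{h_u}r,\qquad V=\omega+\int_r^\infty au^2\,ds,\qquad k=V+a^2,\qquad H=\tfrac12u'^2-\tfrac12ku^2+\tfrac1q|u|^q .$$
Since $a'=u^2/2-a/r$, we have
$$u''+\frac{u'}r=(k-|u|^{p-1})u,\qquad V'=-au^2,\qquad k'=-\frac{2a^2}r,\qquad H'=\frac{a^2u^2-u'^2}r.\tag{13}$$
Also $u(0)\ne0$, by uniqueness for the radial initial value problem. Directly from the definition of $a$,
$$|u|\ge b\text{ on }[r,r+\ell]\quad\Longrightarrow\quad a(r+\ell)\ge b^2\ell/4.\tag{14}$$

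**Lemma 6.** We have $|u|+|u'|+|u''|+k\le C(p)$. If $\omega\ge\varepsilon$, the set $\mathcal D=\{r:|u|^{p-1}\ge\varepsilon/2\}$ is covered by at most $C(p,\varepsilon)$ intervals of length $2$, and
$$|u(r)|+|u'(r)|\le Ce^{-c\operatorname{dist}(r,\mathcal D)},$$
with $c,C>0$ depending only on $p$ and $\varepsilon$.

*Proof.* Assume $u(0)>0$ and let $B=\max|u|$. Let $r_1\ge0$ be the first radius at which $k\le|u|^{p-1}$. On $[0,r_1)$ the function $u$ increases, so $r_1<\infty$. The quotient $a/r$ is one quarter of the mean of $u^2$ over the disc of radius $r$, so it also increases there. Hence
$$k(0)-k(r_1)=2\int_0^{r_1}(a/r)^2\,r\,dr\le a(r_1)^2\le k(r_1).$$
Thus $k\le k(0)\le2B^{p-1}$. It follows that $|\Delta u|\le2B^p$, $|u'|/r\le B^p$ and $|u''|\le3B^p$.

Therefore $|u|\ge B/2$ on an interval of length $\ell=(3B^{p-1})^{-1/2}$ starting at a maximum point of $|u|$. By (14) and $a^2\le k$, we get $(B^2\ell/16)^2\le2B^{p-1}$, that is, $B^{6-2p}\le1536$. This proves the first claim, the bound on $u'$ following by interpolation.

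If $r\in\mathcal D$, the bound on $u'$ and (14) give $\int_r^{r+1}au^2\ge c$. Since $\int_0^\infty au^2\le k(0)$, the covering claim follows.

Off $\mathcal D$ we have $k-|u|^{p-1}\ge\varepsilon/2$. On the disc of radius $\operatorname{dist}(r,\mathcal D)$ centred at a point of modulus $r$, compare $\pm u$ with the solution of $\Delta\phi=\frac\varepsilon2\phi$ having boundary value $B$. This gives the decay of $u$. Interior gradient estimates give the decay of $u'$. ∎

Integrating $(r^2H)'=r(\frac2q|u|^q-Vu^2)$ gives the Pohozaev identity $\frac2qP=\omega M+2N$. So every solution satisfies
$$I_\omega(u)=\tfrac12(T-N).\tag{15}$$

**Proposition 7.** We have $\Sigma\subset(0,\omega_0]$, and $\Sigma\cap[\varepsilon,\infty)$ is finite for each $\varepsilon>0$.

Moreover, let $u_j$ be solutions with frequencies $\omega_j\to\omega_0$ and $\|u_j\|\to\infty$. Then, along a subsequence,
$$I_{\omega_j}(u_j)\to I_K(u_0)-C_*,\qquad C_*=\int_{\mathbb R}s\Big(\frac12\int_{-\infty}^sw_K^2\Big)^2w_K^2(s)\,ds,\tag{16}$$
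where $u_0$ is a solution, possibly zero, with frequency $K$.

*Proof.* Let $u_j$ be solutions with $\omega_j\to\omega\ge\varepsilon$ and $\|u_j\|\to\infty$. We pass to subsequences freely and often omit the index $j$.

*Step 1: rings.* By Lemma 6 there are centres $0=\rho_0<\rho_1<\dots<\rho_n$, with $n\le C(p,\varepsilon)$ fixed and $\rho_i-\rho_{i-1}\to\infty$, such that $|u_j(\rho_i)|\ge c$ for $i\ge1$ and
$$|u_j|+|u_j'|\le C\exp\big(-c\min_i|r-\rho_i|\big).\tag{17}$$
Since $\|u_j\|\to\infty$, we have $n\ge1$. We may assume that all ratios $\rho_l/\rho_i$ with $l<i$ converge.

Let $i\ge1$. Since $|k'|\le C/r$, the function $k(\rho_i+\cdot)$ converges locally uniformly to a constant $\kappa_i\ge\omega$. After a bounded shift of $\rho_i$, it follows that $u_j(\rho_i+\cdot)\to\pm w_{\kappa_i}$ in $C^1_{\rm loc}$. By (17),
$$a(\rho_i+s)\to A_i(s)=\frac12\sum_{1\le l<i}\Big(\lim\frac{\rho_l}{\rho_i}\Big)\int_{\mathbb R} w_{\kappa_l}^2+\frac12\int_{-\infty}^sw_{\kappa_i}^2 .$$

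*Step 2: a balance law.* Group the rings into clusters, putting $l$ and $i$ together when $\rho_l/\rho_i\to1$. Consider a cluster of $\ell$ rings, and let $\rho$ be one of its radii. Its rings share the same value $\kappa$, because $|k'|\le C/r$. Consecutive rings in it satisfy $A_i(+\infty)=A_{i+1}(-\infty)$. So across the cluster the limit of $a$ increases from some $A_-\ge0$ to
$$A_+=A_-+\tfrac12\ell m\kappa^{1/\tau}.$$

For small fixed $\delta$, (17) gives $H((1\pm\delta)\rho)=O(e^{-c\rho})$. Integrate $\rho H'$ between these two radii and pass to the limit using (13) and (17). This gives $\sum_i\int(A_i^2w_\kappa^2-w_\kappa'^2)=0$, the sum being over the cluster. Equivalently, $\frac23(A_+^3-A_-^3)=2\theta\kappa(A_+-A_-)$. With $z=A_-/\sqrt\kappa$ and $d=\frac12\ell m\kappa^{1/\alpha}$, this reads
$$3z^2+3zd+d^2=3\theta.\tag{18}$$

*Step 3: the cluster sizes determine $\omega$.* Across a cluster, the limit of $V$ drops from $V_-=\kappa-A_-^2$ to $V_+=\kappa-A_+^2$. By (17) and $V'=-au^2$, the value $V_-$ of each cluster after the first equals the value $V_+$ of the preceding one. For the last cluster, $V_+=\omega$.

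For the first cluster $A_-=0$, so (18) gives $\kappa=K\ell^{-\alpha}$ and $V_+=\omega_0\ell^{-\alpha}$. For a later cluster of given size, (18) makes $z\in[0,1)$ a decreasing function of $\kappa$. Hence $V_-=\kappa(1-z^2)$ is strictly increasing in $\kappa$. So $V_-$ and $\ell$ determine $\kappa$, $A_\pm$ and $V_+$.

Thus $\omega$ is determined by the list of cluster sizes. Since $n\le C(p,\varepsilon)$, there are finitely many such lists. Moreover $\omega\le\omega_0$, with equality only if $n=1$.

*Step 4: the energy when $\omega=\omega_0$.* Now there is one ring, of radius $\rho$, with $\kappa=K$ and $V(\rho/2)\to K$. So $u_j$ converges locally to a solution $u_0\in X$ with frequency $K$. Put $\phi=u_j'^2-a^2u_j^2$. By (15) and (17),
$$\frac12\int_0^{\rho/2}\phi\,r\,dr\to I_K(u_0).$$
By (13), $\int_{\rho/2}^\infty\phi\,dr/r=H(\rho/2)=O(e^{-c\rho})$. Therefore, by dominated convergence,
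$$\frac12\int_{\rho/2}^\infty\phi\,r\,dr=\int_{\rho/2}^\infty\phi\,\frac{r^2-\rho^2}{2r}\,dr+o(1)\to\int_{\mathbb R} s\,(w_K'^2-A_1^2w_K^2)\,ds=-C_* .$$
Together with (15), this proves (16). ∎

## 7. Attainment at $\omega_0$

Let $\iota=\inf I_{\omega_0}$, and note that $K-\omega_0=3\theta K=\frac32\alpha\omega_0$.

**Lemma 8.** $C_*\le(K-\omega_0)/\sqrt3$ and $\iota<-C_*$.

*Proof.* Write $\frac12\int_{-\infty}^sw_K^2=A_+\sigma(s)$, where $A_+^2=3\theta K$ and $\sigma$ is a probability distribution function. Let $\mathsf v$ be its variance. Since $\sigma-\frac12$ is odd, Cauchy–Schwarz gives
$$C_*=2A_+^3\int s\,\sigma^2\,d\sigma=2A_+^3\int s\,(\sigma-\tfrac12)\,d\sigma\le A_+^3\sqrt{\mathsf v/3}.$$

The probability density proportional to $\operatorname{sech}^{2z}$ has moment generating function $\Gamma(z+t/2)\Gamma(z-t/2)/\Gamma(z)^2$. Its variance is therefore $\frac12\sum_{i\ge0}(z+i)^{-2}\le\frac12(z^{-1}+z^{-2})$. Taking $z=1/\beta$ and rescaling, $\mathsf v\le(1+\beta)/(2\beta K)$. Hence
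$$\frac{A_+^2\mathsf v}3\le\frac{1+\beta}{2(2+\beta)}\le\frac13,$$
which is the first claim.

Next use (11) with $u=G$ and $x=3/2$. Since $\lambda\varphi(3/2)=75/52>e^{1/3}$, Lemma 5 gives
$$\iota\le\tfrac34\nu(G)\,\omega_0\,(1-e^{\alpha/3})<-\tfrac9{10}\alpha\omega_0=-\tfrac35(K-\omega_0)<-C_*.\qquad∎$$

**Proof of Theorem B(2).** We claim that every sequence of solutions with $\omega_j\to\omega_0$ and $I_{\omega_j}(u_j)\to\iota$ is bounded. Otherwise (16) gives $\iota=I_K(u_0)-C_*$, and Lemma 8 gives $I_K(u_0)<0$. By (15), $T(u_0)<N(u_0)$, so $M(u_0)>\nu(u_0)>2$. But then
$$I_{\omega_0}(u_0)=I_K(u_0)-\tfrac12(K-\omega_0)M(u_0)<I_K(u_0)-C_*=\iota,$$
a contradiction.

For $\omega>\omega_0$, the functional $I_\omega$ is coercive, by Theorem A and (4), and weakly lower semicontinuous. So it has a minimizer. Also $\min I_\omega\to\iota$ as $\omega\downarrow\omega_0$. By the claim, these minimizers stay bounded, and any weak limit minimizes $I_{\omega_0}$.

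By the claim again, all minimizers of $I_{\omega_0}$ lie in some open ball $\{\|u\|<R\}$. A bounded minimizing sequence has a strongly convergent subsequence, because $N$ and $P$ are weakly continuous. Hence $\inf_{\|u\|=R}I_{\omega_0}>\iota$. For $\omega$ close to $\omega_0$, the minimum of $I_\omega$ on the closed ball is therefore negative and attained at an interior point $u$. Then $|u|$ is also a local minimizer, and it is a positive solution. It differs from the solution of part (1), whose energy is positive. ∎

## 8. Proof of Theorem C

The Palais–Smale condition is not available. Following the idea of [L], we use a flow that decreases two functionals at once.

**Lemma 9.** Let $\omega\in(0,\infty)\setminus\Sigma$ and $b\ne0$. There are $\varepsilon\in(0,|b|/2)$ and a symmetric open set $O$ with the following properties.

* $\operatorname{gen}\overline O\le1$, and $O=\emptyset$ if $b$ is not a critical value of $I_\omega$.
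* For every compact $\mathcal A\subset\{I_\omega\le b+\varepsilon\}\setminus O$ there is an odd homeomorphism $\Phi$ of $X$, equal to the identity where $|I_\omega-b|\ge2\varepsilon$, such that $I_\omega\le b-\varepsilon$ on $\Phi(\mathcal A)$.

*Proof.* Choose $\delta,R>0$ such that all solutions with frequency in $[\omega,\omega+\delta]$ have $\|u\|^2=T+M<R$. The critical set of $I_\omega$ is then compact. Let $\mathcal K$ be its part at level $b$. On $\mathcal K$ the map $u\mapsto u(0)$ is odd and nowhere zero, and it is continuous by Lemma 6. So $\operatorname{gen}\mathcal K\le1$. Let $O$ be the open $2d$-neighbourhood of $\mathcal K$, with $d$ so small that $\operatorname{gen}\overline O\le1$.

Let $Z(u)$ be the element of least norm in the segment
$$\big\{\nabla I_{\omega+s}(u):\ 0\le s\le\min\{\delta,(M(u)-R)_+\}\big\}.$$
The field $Z$ is odd and locally Lipschitz, and $\langle Y,Z\rangle\ge\|Z\|^2$ for every $Y$ in the segment. A bounded sequence with $Z\to0$ subconverges to a solution, whose frequency must be $\omega$ by the choice of $R$. Hence, for some $\varepsilon_0>0$, $\|Z\|$ is bounded away from zero on each bounded subset of
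$$\{|I_\omega-b|\le\varepsilon_0,\ \operatorname{dist}(\cdot,\mathcal K)\ge d\}.$$

For $\varepsilon<\min\{\varepsilon_0,|b|/2\}$ consider the flow
$$\dot u=-\psi(I_\omega(u))\,\frac{Z(u)}{1+\|Z(u)\|},$$
where $\psi$ is a Lipschitz cutoff equal to $1$ on $[b-\varepsilon,b+\varepsilon]$ and to $0$ outside $(b-2\varepsilon,b+2\varepsilon)$. Crossing the bounded shell $\{d\le\operatorname{dist}(\cdot,\mathcal K)\le2d\}$ while $\psi=1$ lowers $I_\omega$ by at least a fixed positive amount. Take $2\varepsilon$ smaller than this amount. Then trajectories starting in $\mathcal A$ stay at distance at least $d$ from $\mathcal K$ until they reach the level $b-\varepsilon$.

While $M\ge R+\delta$, the functional $I_{\omega+\delta}=I_\omega+\delta M/2$ is nonincreasing. Since $I_\omega$ drops by at most $4\varepsilon$ in total,
$$M(u(t))\le\max\{M(u(0)),R+\delta\}+8\varepsilon/\delta.$$
By (4), the trajectories from $\mathcal A$ stay in a bounded set. So $I_\omega$ decreases along them at a uniform rate until it reaches $b-\varepsilon$. Let $\Phi$ be the flow map at a large time. ∎

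**Proof of Theorem C(2).** Suppose that $\omega\notin\Sigma$ and that $I_\omega<0$ on the image of a fixed map $\pi_R$ from Proposition 4. This holds for $\omega\in(0,\Lambda_n)\setminus\Sigma$. By compactness of the image and Proposition 7, it also holds for all $\omega$ in some interval $(\Lambda_n,\Lambda_n+\varepsilon_n)$.

Choose a small ball about $0$ on which $I_\omega\ge0$ and whose boundary sphere $S$ satisfies $\inf_SI_\omega>0$. Let $\mathcal H$ be the group of odd homeomorphisms of $X$ that fix $\{I_\omega\le0\}$ pointwise. Let $\mathcal C_j$ be the class of compact symmetric sets $\mathcal A$ with $\operatorname{gen}(\Phi(\mathcal A)\cap S)\ge j$ for all $\Phi\in\mathcal H$.

Extend $\pi_R$ homogeneously to the closed unit ball of $\mathbb R^n$. For $\Phi\in\mathcal H$, the points that $\Phi\circ\pi_R$ maps strictly inside $S$ form a symmetric open neighbourhood of $0$ which does not meet $S^{n-1}$. Its boundary has genus $n$ and is mapped into $S$. So the image of the extension belongs to $\mathcal C_n$. The levels $c_j=\inf_{\mathcal A\in\mathcal C_j}\max_{\mathcal A}I_\omega$ therefore satisfy
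$$0<c_1\le\dots\le c_n<\infty .$$

By Lemma 9, each $c_j$ is a critical value. If $\mathcal A\in\mathcal C_{j+1}$ and $O$ is as in Lemma 9, then $\mathcal A\setminus O\in\mathcal C_j$ by subadditivity of the genus. So Lemma 9 also excludes $c_j=c_{j+1}$. This gives $n$ pairs of solutions.

If $\omega\in(\Lambda_n,\Lambda_n+\varepsilon_n)$, then in addition $-\infty<b_n(\omega)<0$. By Lemma 9 this is a further critical value. ∎

**Proof of Theorem C(1).** By Proposition 7, it remains to show that $\Lambda=\Lambda_n$ belongs to $\Sigma$. Suppose it does not. Choose $\delta\in(0,\Lambda/4)$ and $R>0$ such that solutions with frequency within $3\delta$ of $\Lambda$ have $M<R$. By Theorem A and (4), we can choose $B>-b_n(\Lambda)>0$ so large that $E_0(u)\le-B$ implies $M(u)\ge R$.

For $u\ne0$ put $\mathcal R(u)=-2(E_0(u)+B)/M(u)$. Then
$$I_\omega(u)\le-B\iff\mathcal R(u)\ge\omega,\qquad\nabla\mathcal R(u)=-\frac2{M(u)}\nabla I_\omega(u)\Big|_{\omega=\mathcal R(u)}.$$
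Let $Z(u)$ be the element of least norm in $\{\nabla I_\omega(u):\mathcal R(u)\le\omega\le\mathcal R(u)+\delta\}$. On $\{|\mathcal R-\Lambda|\le2\delta\}$ we have $M\ge R$. So $\|Z\|$ is bounded away from zero on bounded subsets of this set.

Consider the odd flow $\dot u=-\psi(\mathcal R)Z/(1+\|Z\|)$, where the cutoff $\psi$ equals $1$ on $[\Lambda-\delta,\Lambda]$ and is supported in $(\Lambda-2\delta,\Lambda+\delta)$. The field vanishes near $u=0$. The two endpoints of the segment give
$$\dot{\mathcal R}\ge\frac{2\psi}{M}\,\frac{\|Z\|^2}{1+\|Z\|},\qquad\delta\dot M\le M\dot{\mathcal R}.$$
Since $\mathcal R$ changes by at most $3\delta$, the mass $M$ grows by at most a factor $e^3$.

By Theorem A there is a compact symmetric set of genus at least $n$ on which $\mathcal R\ge\Lambda-\delta$. By (4) its trajectories stay in a bounded set, so after a finite time they all satisfy $\mathcal R\ge\Lambda$. We obtain a compact symmetric set of genus at least $n$ on which $I_\Lambda\le-B<b_n(\Lambda)$, a contradiction. ∎

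## References

[B] V. Benci, *On critical point theory for indefinite functionals in the presence of symmetries*, Trans. Amer. Math. Soc. 274 (1982), 533–572.

[BHS] J. Byeon, H. Huh, J. Seok, *Standing waves of nonlinear Schrödinger equations with the gauge field*, J. Funct. Anal. 263 (2012), 1575–1608.

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CDPS] P. L. Cunha, P. d'Avenia, A. Pomponio, G. Siciliano, *A multiplicity result for Chern–Simons–Schrödinger equation with a general nonlinearity*, NoDEA 22 (2015); arXiv:1407.6629.

[JPR] Y. Jiang, A. Pomponio, D. Ruiz, *Standing waves for a gauged nonlinear Schrödinger equation with a vortex point*, Commun. Contemp. Math. 18 (2016); arXiv:1502.05867.

[L] M. Lucia, *A deformation lemma with an application to a mean field equation*, Topol. Methods Nonlinear Anal. 30 (2007), 113–138.

[Pe] K. Perera, *A unifying zero-mass equation*, arXiv:2609.26585 (2026).

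[PR] A. Pomponio, D. Ruiz, *A variational analysis of a gauged nonlinear Schrödinger equation*, J. Eur. Math. Soc. 17 (2015), 1463–1486; arXiv:1306.2051.

[R] P. H. Rabinowitz, *Minimax Methods in Critical Point Theory with Applications to Differential Equations*, CBMS 65, AMS, 1986.
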